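\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\Mb}{\overline{M}}
\newcommand{\MOn}{\overline{M}_{0,n}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\cut}{cut}

\begin{document}

\title{The F-conjecture for quartic divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The F-conjecture for the nef cone of $\MOn$ is known for $n\le 8$ and
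false for large $n$. We prove that it holds, for every $n$ and in
every characteristic, for all divisors whose boundary coefficients are
given by a polynomial of degree at most four. These include all linear
combinations, with arbitrary signs, of the ample class $\kappa$ and
pullbacks from $\Mb_{0,5}$. We also prove it on an explicit
full-dimensional cone. In both regions the lower bound $\cL$ and the
upper bound $\cF$ of Gibney and Maclagan coincide. The first result
extends to $\Mb_{g,n}$.
\end{abstract}

\maketitle

\section{Introduction}

To describe the morphisms out of the moduli space $\MOn$ of stable
pointed rational curves, one needs a test for a divisor on it to be
nef. An obvious necessary condition is that the divisor have
nonnegative degree on the one-dimensional boundary strata, which are
called F-curves. The F-conjecture \cite{GKM} predicted that this
condition is sufficient. Gibney and Maclagan \cite{GM} used a toric
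embedding of $\MOn$ to place the nef cone between two polyhedral cones,
$$\cL\subseteq \Nef(\MOn)\subseteq \cF .$$
The upper bound $\cF$ is the cone of the F-conjecture, and they asked
whether the lower bound $\cL$ is exact.

The F-conjecture was proved for $n\le7$ by Keel and McKernan
\cite{KM}. The stronger equality $\cL=\cF$ follows from work of Farkas
and Gibney for $n\le 6$ \cite{FG}, of Larsen for $n=7$ \cite{Larsen},
and of Fedorchuk and Mellit for $n=8$ \cite{FM}. Neither bound is
exact in general. Pixton found a nef divisor on $\Mb_{0,12}$ outside
$\cL$ \cite{Pixton}. Alexeev has recently shown that the F-conjecture
fails for large $n$ in characteristic zero \cite{Alexeev0}, and
already for $n=17$ in characteristic seven \cite{Alexeevp}. It remains
to find out for which divisors the test by F-curves can be trusted.

In this paper we show that it is valid for all $n$ on two natural
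families of divisors. Each four-element set $S$ of marked points has a
cross-ratio, which is a morphism $\MOn\to\mathbb P^1$. Let $H_S$ be the
pullback of $\mathcal O(1)$, and let $\kappa$ be the log canonical
class, which is ample. Our main result, Theorem~\ref{t:main}, implies
that for any real numbers $t$ and $c_S$ the divisor
$$t\kappa+\sum_S c_SH_S$$
is nef if and only if
$$t+\sum_{a\in A,\ b\in B,\ c\in C,\ e\in E} c_{\{a,b,c,e\}}\ \ge\ 0$$
for every partition of the marked points into four nonempty sets
$A,B,C,E$. We call these divisors \emph{quartic}, because they are the
ones whose boundary coefficients are given by a polynomial of degree at
most four. For $n\ge 6$ they form a space of dimension $\binom n4+1$,
which contains every pullback from $\Mb_{0,5}$ along a forgetful map.

The second family is a full-dimensional cone. The classes $H_S$ are
part of Fakhruddin's basis $\{B_U\}$ of the rational Picard group,
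which is indexed by the sets $U$ of even size at least four
\cite{Fakhruddin}. We prove the F-conjecture for $\sum b_UB_U$
whenever $b_U\ge0$ for $|U|\ge6$, and one may also add nonnegative
multiples of pullbacks of $\psi$-classes. Consequently \emph{every}
divisor in $\cF$ becomes nef once its negative terms with $|U|\ge 6$
are deleted (Corollary~\ref{c:truncate}).

In terms of curves, the theorem says that no counterexample to the
F-conjecture can be detected by its projections to five points, even if
all of them are considered together. For every curve in $\MOn$ there is
a single effective combination of F-curves that has the same
$\kappa$-degree and the same class in each of the $\binom n5$ spaces
$\Mb_{0,5}$ (Corollary~\ref{c:curves}). This is not a formal
consequence of the known small cases. For every odd $n\ge5$ we give a
nef quartic divisor that is not a sum of pullbacks of nef divisors from
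spaces with fewer marked points (Proposition~\ref{p:hypermetric}).

Earlier results valid for all $n$ are mainly of two kinds. Some give
sufficient conditions for nefness, using invariant theory \cite{AS},
conformal blocks \cite{Fakhruddin}, or weighted graphs
\cite{Fedorchuk}. Others determine the nef cone of a contraction of
$\MOn$, such as the toric Losev--Manin space or the Hassett spaces of
\cite{Ricci}, and so describe a face of $\Nef(\MOn)$. The section of the
nef cone found here passes through the ample cone, and each class of
F-curves gives one of its facets (Corollary~\ref{c:facets}).

The proof rests on one identity, which expresses any combination of
the $H_S$ as a sum of boundary divisors whose coefficients are averages
of its degrees on F-curves. Averaged boundary expressions were used for
$n\le 6$ by Farkas and Gibney \cite{FG}, and our identity extends their
treatment of $n=5$ to every $n$. The description of divisors by set
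functions, and the induction over strata, follow \cite{GKM} and
\cite{Fedorchuk}. We do not settle the full F-conjecture for any new
value of $n$, and we do not know whether four is the largest degree for
which $\cL$ and $\cF$ agree. Pixton's example shows that they differ in
degree ten; see Question~\ref{q:degree}.

The paper is organized as follows. Section~\ref{s:cones} introduces the
cones and the classes that we use. The main theorem is proved in
Section~\ref{s:main}. In Section~\ref{s:examples} we apply it to
divisors built from triangulated three-manifolds and from hypermetric
inequalities, and to products of forgetful maps.
Section~\ref{s:genus} treats curves of higher genus.

\section{Cones of divisors on $\MOn$}\label{s:cones}

We work over an algebraically closed field of any characteristic, and
all divisor classes have real coefficients. Let $N$ be the set of
marked points, with $|N|=n\ge4$. For $U\subseteq N$ with $|U|\ge 4$ we
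write $\pi_U\colon \MOn\to\Mb_{0,U}$ for the map that remembers only
the points of $U$.

A \emph{split} is an unordered partition $\{I,I^c\}$ of $N$ into two
nonempty sets, and we refer to it by either of its sides. It is
\emph{stable} if both sides have at least two elements, in which case
it determines a boundary divisor $\delta_I$. For the remaining splits
we set $\delta_{\{i\}}=-\psi_i$. An \emph{effective boundary} is a
nonnegative combination of the $\delta_I$ with $I$ stable.

A function $h\colon 2^N\to\R$ is \emph{symmetric} if $h(I)=h(I^c)$ for
all $I$ and $h(\emptyset)=0$. Such a function defines the class
$$D_h=\sum_{I} h(I)\,\delta_I,$$
where each split, stable or not, is counted once.

A partition of $N$ into four nonempty parts $A,B,C,E$ determines the
class $F(A,B,C,E)$ of an F-curve. We set $F(A,B,C,E)=0$ when a part is
empty. We use the following standard facts from \cite{Keel},
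\cite{KM}, and \cite{GKM}. The space $N^1(\MOn)_\R$ is spanned by the
boundary divisors and has dimension $2^{n-1}-1-\binom n2$. Linear and
numerical equivalence agree, and a divisor class is determined by its
degrees on F-curves. These are given by
\begin{multline}\label{e:degree}
D_h\cdot F(A,B,C,E)=h(A\cup B)+h(A\cup C)+h(A\cup E)\\
-h(A)-h(B)-h(C)-h(E).
\end{multline}
Finally,
\begin{equation}\label{e:push}
(\pi_U)_*F(A,B,C,E)=F(A\cap U,B\cap U,C\cap U,E\cap U).
\end{equation}

Two splits are \emph{compatible} if a side of one is contained in a
side of the other.

\begin{definition}\label{d:cones}
The cone $\cF$ consists of the classes with nonnegative degree on every
F-curve. The cone $\cL$ consists of the classes $D$ with the following
property. For every set $\sigma$ of pairwise compatible stable splits,
including the empty set, we can write $D=\sum_{I\text{ stable}}
a_I\delta_I$ with $a_I=0$ for $I\in\sigma$, and with $a_I\ge0$ whenever
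$I$ is compatible with all members of $\sigma$.
\end{definition}

Gibney and Maclagan prove in \cite[\S6]{GM} that
\begin{equation}\label{e:GM}
\cL\subseteq\Nef(\MOn)\subseteq\cF.
\end{equation}

For $U\subseteq N$ of even size, let $h_U(I)$ equal $1$ if $|I\cap U|$
is odd and $0$ otherwise, and put $B_U=-\frac14D_{h_U}$. Given real
weights $w=(w_{ij})$ on the two-element subsets of $N$, the associated
\emph{cut function} is $\cut_w=\sum w_{ij}h_{\{i,j\}}$. The next lemma
is known (see \cite{Fakhruddin} and \cite{Fedorchuk}), and we recall
its proof.

\begin{lemma}\label{l:basis}
The degree of $B_U$ on an F-curve is $1$ if $U$ meets each of the four
parts in an odd number of points, and $0$ otherwise. The classes $B_U$
with $|U|\ge4$ form a basis of $N^1(\MOn)_\R$, and $D_h=0$ if and only
if $h$ is a cut function.
\end{lemma}

\begin{proof}
The number of parts meeting $U$ in an odd number of points is $0$, $2$,
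or $4$. For $h=h_U$ the right side of \eqref{e:degree} is then $0$,
$0$, or $-4$ respectively. In particular $B_U=0$ for $|U|\le2$.

Identify $I\subseteq N$ with the point $x\in\{\pm1\}^N$ that has
$x_i=-1$ exactly for $i\in I$. Then $1-2h_U=\prod_{i\in U}x_i$. The
monomials of even degree form a basis for the functions invariant under
$x\mapsto-x$, so the $h_U$ with $U\ne\emptyset$ form a basis for the
symmetric functions. Hence the $B_U$ with $|U|\ge4$ span
$N^1(\MOn)_\R$. There are $2^{n-1}-1-\binom n2$ of them, and both
remaining claims follow.
\end{proof}

We need three further kinds of classes. For $|S|=4$ let
$H_S=\pi_S^*\mathcal O(1)$. For $i\in U$ and $|U|\ge4$ let
$\psi_{U,i}=\pi_U^*\psi_i$. Let
$$\kappa=\sum_{i}\psi_i-\sum_{I\text{ stable}}\delta_I.$$
This is the log canonical class, and it is ample \cite{KT}. We call $S$
a \emph{transversal} of an F-curve if it has one point in each part.
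By \eqref{e:degree} and \eqref{e:push}, on an F-curve:
\begin{itemize}
\item $\kappa$ has degree $1$;
\item $H_S$ has degree $1$ if $S$ is a transversal, and $0$ otherwise;
\item $\psi_{U,i}$ has degree $1$ if $U$ meets all four parts and meets
one of them in $\{i\}$, and $0$ otherwise.
\end{itemize}
Comparing degrees gives $H_S=B_S$ and $\kappa=2^{4-n}\sum_UB_U$.

\begin{definition}\label{d:QK}
Let $V$ be the linear span of the $H_S$. We call its elements
\emph{cross-ratio divisors}. The space of \emph{quartic divisors} is
$$Q=V+\R\kappa .$$
We also define the polyhedral cone
$$\cK=V+\pos(B_U:|U|\ge6)+\pos(\psi_{U,i}: i\in U,\ |U|\ge4),$$
where $\pos$ denotes the set of nonnegative combinations.
\end{definition}

By Lemma~\ref{l:basis}, the space $V$ has dimension $\binom n4$ and
contains every class pulled back along a map $\pi_U$ with $|U|=5$. The
same lemma shows that $\kappa\notin V$ for $n\ge6$, and that $\cK$ is
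full-dimensional. The name ``quartic'' is explained by the following.

\begin{lemma}\label{l:polynomial}
A class lies in $Q$ if and only if it equals $D_h$ for a symmetric
function $h$ that agrees, on the nonempty proper subsets $I$ of $N$,
with a polynomial of degree at most four in the indicator vector of $I$.
\end{lemma}

\begin{proof}
Use the coordinates $x_i$ of the previous proof. As $h$ is symmetric, we
may replace the polynomial $P(x)$ by $(P(x)+P(-x))/2$. The functions in
question are therefore spanned by the monomials $\prod_{i\in U}x_i$ with
$|U|\in\{0,2,4\}$. Such a monomial gives the class $8B_U-\kappa$.
\end{proof}

We next consider restriction to boundary strata. Let
$\cP=\{N_1,\dots,N_m\}$ be a partition of $N$ into $m\ge3$ nonempty
parts, and set $h_\cP(J)=h(\bigcup_{j\in J}N_j)$ for
$J\subseteq\{1,\dots,m\}$. If $h$ is a cut function then so is $h_\cP$.
Thus for $m\ge 4$ and $D=D_h$ the class $D|_\cP=D_{h_\cP}$ on
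$\Mb_{0,m}$ is well defined. It is the pullback of $D$ along the map
that attaches a fixed tail marked by $N_j$ at the $j$th point.

\begin{lemma}\label{l:restrict}
If $D$ lies in one of $\cF$, $Q$, or $\cK$, then $D|_\cP$ lies in the
corresponding subset of $N^1(\Mb_{0,m})_\R$.
\end{lemma}

\begin{proof}
A partition of $\{1,\dots,m\}$ into four parts induces one of $N$, and
by \eqref{e:degree} the classes $D|_\cP$ and $D$ have the same degree
on the corresponding F-curves. This proves the claim for $\cF$. It also
identifies the restrictions of the generators of $Q$ and $\cK$. We have
$\kappa|_\cP=\kappa$. We have $B_U|_\cP=B_{U'}$, where $U'$ is the set
of $j$ for which $|N_j\cap U|$ is odd, so $|U'|\le|U|$. Finally, let
$U''$ be the set of $j$ for which $N_j$ meets $U$. Then
$\psi_{U,i}|_\cP=\psi_{U'',j}$ if $|U''|\ge4$ and $N_j\cap U=\{i\}$ for
some $j$, and $\psi_{U,i}|_\cP=0$ otherwise.
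\end{proof}

The hypothesis of the next proposition is what Fedorchuk
\cite{Fedorchuk} calls being a stratally effective boundary.

\begin{proposition}\label{p:L}
If $D|_\cP$ is an effective boundary for every partition $\cP$ of $N$
into at least four parts, then $D\in\cL$.
\end{proposition}

\begin{proof}
Write $D=D_h$, and let $\sigma$ be a set of pairwise compatible stable
splits. There is a tree with leaves labelled by $N$ whose internal edges
give the splits in $\sigma$. Each internal vertex $v$ determines a
partition $\cP_v$ of $N$, with one part for each edge at $v$. A split is
compatible with all of $\sigma$ exactly when its sides are unions of
parts of some $\cP_v$. The members of $\sigma$ and the unstable splits
are those for which one side is a single part.

For each $v$ there are weights $w^v$ on the pairs of edges at $v$ such
that $h_{\cP_v}-\cut_{w^v}$ is nonnegative and vanishes on singletons.
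If $v$ has valence at least four, this follows from the hypothesis and
Lemma~\ref{l:basis}. If $v$ is trivalent, it holds because every
symmetric function on a three-element set is a cut function.

We glue these weights together. Let $e$ be an edge joining internal
vertices $v$ and $v'$, and let $I$ be its split. As $f$ and $f'$ range
over the other edges at $v$ and $v'$, we have
$$\sum_f w^v_{ef}=h(I)=\sum_{f'}w^{v'}_{ef'}.$$
So there is a real matrix $(w_{ff'})$ with row sums $w^v_{ef}$ and
column sums $w^{v'}_{ef'}$. Contract $e$. At the new vertex give the
pair $\{f,f'\}$ the weight $w_{ff'}$, and keep the old weights on pairs
of edges coming from the same end of $e$. The new cut function
restricts to $\cut_{w^v}$ and to $\cut_{w^{v'}}$. In particular it still
agrees with $h$ on single parts, so the step can be repeated.

After all internal edges are contracted we have weights $w$ on $N$ with
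$(\cut_w)_{\cP_v}=\cut_{w^v}$ for every $v$. The function $h-\cut_w$
represents $D$. It vanishes on $\sigma$ and on the unstable splits, and
it is nonnegative on the splits compatible with $\sigma$.
\end{proof}

\section{Equality of the bounds}\label{s:main}

This section contains the proof of the main result.

\begin{theorem}\label{t:main}
Let $n\ge4$, and let $D$ be a divisor class on $\MOn$ that lies in $Q$
or in $\cK$. Then the following are equivalent:
\begin{enumerate}
\item $D$ has nonnegative degree on every F-curve;
\item $D$ is nef;
\item $D\in\cL$.
\end{enumerate}
Moreover, $D$ is ample if and only if it has positive degree on every
F-curve.
\end{theorem}

\begin{remark}
The idea is to attach to each boundary divisor $\delta_I$ the F-curves
obtained by cutting each of $I$ and $I^c$ in two. A cross-ratio can vary
on such a curve only if it degenerates along $\delta_I$. If we average
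over these curves symmetrically, then all the cross-ratios that
degenerate along $\delta_I$ get the same degree. The average therefore
computes the coefficient of $\delta_I$ for all the $H_S$ at once.
\end{remark}

\begin{definition}\label{d:ZY}
For a stable split $I$ define effective combinations of F-curves by
\begin{align*}
Z_I&=\frac43\cdot\frac1{2^{n}}\sum_{R\subseteq N}
F(I\cap R,\ I\setminus R,\ I^c\cap R,\ I^c\setminus R),\\
Y_I&=\frac1{12}\sum_{a\in I}\ \sum_{c\in I^c}
F(\{a\},\ I\setminus\{a\},\ \{c\},\ I^c\setminus\{c\}).
\end{align*}
\end{definition}

Thus $D\cdot Z_I$ is $4/3$ times the expected degree of $D$ on the class
determined by a uniformly random subset $R$. From now on, sums over $I$
run over stable splits.

\begin{proposition}\label{p:identity}
Every cross-ratio divisor $D$ satisfies $D\cdot Z_I=D\cdot Y_I$ for all
$I$, and
\begin{equation}\label{e:identity}
D=\sum_{I}(D\cdot Z_I)\,\delta_I .
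\end{equation}
\end{proposition}

\begin{proof}
Both claims are linear in $D$, so let $D=H_S$. Pulling back the three
boundary points of $\Mb_{0,S}$ gives
\begin{equation}\label{e:HS}
H_S=\frac13\sum_{|I\cap S|=2}\delta_I .
\end{equation}
Each F-curve in $Z_I$ or $Y_I$ has two parts inside $I$ and two inside
$I^c$. Hence $H_S\cdot Z_I=H_S\cdot Y_I=0$ unless $|I\cap S|=2$.

Suppose that $|I\cap S|=2$. Then $S$ is a transversal of the curve
indexed by $R$ exactly when $R$ separates the two points of $S\cap I$
and also the two points of $S\cap I^c$. This has probability $1/4$, so
$H_S\cdot Z_I=1/3$. Similarly, $S$ is a transversal of the curve indexed
by $(a,c)$ exactly when $a,c\in S$. There are four such pairs, so
$H_S\cdot Y_I=1/3$.
\end{proof}

For the other generators of $\cK$, the identity becomes an inequality.

\begin{proposition}\label{p:inequality}
For every $D\in\cK$ the class $D-\sum_I(D\cdot Z_I)\delta_I$ is an
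effective boundary.
\end{proposition}

\begin{proof}
By Proposition~\ref{p:identity} we may assume that $D=B_U$ or
$D=\psi_{U,i}$. In each case we write $D=\sum a_I\delta_I$ with
$a_I\ge D\cdot Z_I$. Put $u=|U|$, $k=|U\cap I|$, and $l=|U\cap I^c|$.

Let $D=B_U$. The function $I\mapsto kl$ is a cut function, so $D$ is
represented by
$$a_I=\frac14\left(\frac{kl}{u-1}-h_U(I)\right).$$
If $k$ and $l$ are odd this equals $(k-1)(l-1)/(4(u-1))$, and if they
are even it equals $kl/(4(u-1))$. So it is nonnegative and vanishes on
the unstable splits. By Lemma~\ref{l:basis} we have $D\cdot Z_I=0$
unless $k$ and $l$ are even and positive. In that case
$D\cdot Z_I=\frac43\cdot\frac12\cdot\frac12=\frac13$, while
$$a_I\ge\frac{2(u-2)}{4(u-1)}\ge\frac13 .$$

Now let $D=\psi_{U,i}$, and let $I$ denote the side of the split that
contains $i$. For distinct $p,q\in U\setminus\{i\}$, the class $\psi_i$
on $\Mb_{0,U}$ is the sum of the boundary divisors separating $i$ from
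both $p$ and $q$. We average over $\{p,q\}$ and pull back. This gives
$$a_I=\frac{l(l-1)}{(k+l-1)(k+l-2)}$$
for $k,l\ge2$, and $a_I=0$ otherwise. If $k\le1$ or $l\le1$ then
$D\cdot Z_I=0$. For $k,l\ge2$, the curve indexed by $R$ has degree one
exactly when $R$ separates $i$ from all other points of $U\cap I$ and
cuts $U\cap I^c$ into two nonempty pieces. Hence
$$D\cdot Z_I=\frac43\cdot2^{1-k}\,(1-2^{1-l}).$$
For $k=2$ the required inequality is
\begin{equation}\label{e:k2}
\frac{l-1}{l+1}\ \ge\ \frac23\,(1-2^{1-l}).
\end{equation}
This is an equality for $l=2,3$, it reads $3/5\ge7/12$ for $l=4$, and
for $l\ge5$ the left side is at least $2/3$. Increasing $k$ by one halves
$D\cdot Z_I$ and multiplies $a_I$ by $(k+l-2)/(k+l)\ge1/2$. The
inequality therefore holds for all $k\ge2$.
\end{proof}

Negative multiples of $\kappa$ are not covered by
Proposition~\ref{p:inequality}. To handle them we interpolate between
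$Z_I$ and $Y_I$. Adding the cut function $I\mapsto|I||I^c|/(n-1)$ to the
function that defines $\kappa$ gives
\begin{equation}\label{e:kappa}
\kappa=\sum_It_I\delta_I,\qquad
t_I=\frac{(|I|-1)(|I^c|-1)}{n-1}.
\end{equation}

\begin{lemma}\label{l:kappa}
Unless $|I|=|I^c|=3$, we have
$\kappa\cdot Z_I\le t_I\le\kappa\cdot Y_I$.
\end{lemma}

\begin{proof}
Put $a=|I|-1$ and $b=|I^c|-1$, where we may assume $1\le a\le b$. Then
\begin{gather*}
\kappa\cdot Z_I=\frac43(1-2^{-a})(1-2^{-b}),\qquad
t_I=\frac{ab}{a+b+1},\\
\kappa\cdot Y_I=\frac{(a+1)(b+1)}{12}.
\end{gather*}
Note that $t_I$ is increasing in $a$ and in $b$.

For $a=1$ the first inequality is \eqref{e:k2} with $l=b+1$. For $a=2$
we have $\kappa\cdot Z_I=1-2^{-b}$, while $t_I=4/5$ for $b=2$ and
$t_I\ge1$ for $b\ge3$. For $a=b=3$ the inequality reads $49/48\le9/7$.
In all other cases $t_I\ge3/2>4/3$.

The second inequality says that $(a+1)(b+1)(a+b+1)-12ab\ge0$. For $a=1$
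this expression is $2(b-1)(b-2)$, which is nonnegative. For $a=2$ it is
$3(b-1)(b-3)$, which is negative only in the excluded case $b=2$. For
$a\ge3$ put $s=a+b\ge6$. Since $ab\le s^2/4$, we get
$$\frac{(a+1)(b+1)(s+1)}{ab}=s+1+\frac{(s+1)^2}{ab}
> s+5+\frac8s>12,$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By \eqref{e:GM} we need only show that (1) implies (3). By
Lemma~\ref{l:restrict} and Proposition~\ref{p:L}, it suffices to show
for every $n\ge4$ that a class $D\in\cF$ lying in $\cK$ or in $Q$ is an
effective boundary.

If $D\in\cK$, this follows from Proposition~\ref{p:inequality}, because
$D\cdot Z_I\ge0$ for all $I$.

Suppose that $D\in Q$ and $n\ne6$. By Lemma~\ref{l:kappa}, for each $I$
there is a convex combination $W_I$ of $Z_I$ and $Y_I$ with
$\kappa\cdot W_I=t_I$. The identity
\begin{equation}\label{e:W}
D=\sum_I(D\cdot W_I)\,\delta_I
\end{equation}
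holds for $\kappa$ by \eqref{e:kappa}, and on $V$ by
Proposition~\ref{p:identity}. It therefore holds on $Q$. For $D\in\cF$
its coefficients are nonnegative. For $n=6$, every class in $\cF$ is an
effective boundary by a theorem of Farkas and Gibney \cite{FG}. This
proves the equivalence.

An ample class has positive degree on every F-curve. Conversely, suppose
that $D$ has this property. If $D\in Q$, then $D-\epsilon\kappa$ lies in
$Q\cap\cF$ for small $\epsilon>0$. It is thus nef, and so $D$ is ample.
In particular $\sum_SH_S$ is ample. If $D\in\cK$, the same argument
applies to $D-\epsilon\sum_SH_S\in\cK\cap\cF$.
\end{proof}

The theorem has consequences for arbitrary divisors and arbitrary
curves.

\begin{corollary}\label{c:truncate}
If $D=\sum_Ub_UB_U$ is any class in $\cF$, then
$$\sum_{|U|=4}b_UB_U+\sum_{|U|\ge6}\max(b_U,0)\,B_U$$
is nef.
\end{corollary}

\begin{proof}
This class lies in $\cK$. It lies in $\cF$ because it is obtained from
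$D$ by adding nonnegative multiples of the classes $B_U\in\cF$.
\end{proof}

\begin{corollary}\label{c:curves}
For every complete curve $\Gamma\subseteq\MOn$ there is a nonnegative
rational combination $Z$ of F-curves such that
$\kappa\cdot Z=\kappa\cdot\Gamma$ and
$(\pi_U)_*Z\equiv(\pi_U)_*\Gamma$ for all $U$ with $|U|=5$.

The closed cone spanned by the multidegrees $(H_S\cdot\Gamma)_S$ of all
curves is the rational polyhedral cone in $\R^{\binom n4}$ generated by
the indicator vectors of the complete $4$-partite $4$-uniform
hypergraphs on $N$. In particular it does not depend on the
characteristic.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:main}, the linear form on $Q$ given by $\Gamma$ is
nonnegative wherever the forms given by the F-curves are. By Farkas'
lemma it is a nonnegative rational combination of these forms. The first
claim follows, since $Q$ contains $\kappa$ and all pullbacks from five
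points. The second follows because the multidegree of an F-curve is the
indicator vector of its set of transversals.
\end{proof}

None of the inequalities becomes redundant when we restrict to $V$.

\begin{corollary}\label{c:facets}
The cone $\Nef(\MOn)\cap V$ is rational polyhedral of dimension
$\binom n4$. Its facets correspond bijectively to the partitions of $N$
into four nonempty parts.
\end{corollary}

\begin{proof}
This cone is dual to the cone of Corollary~\ref{c:curves}, which is
pointed and full-dimensional. It is enough to show that the generators
of the latter span distinct extremal rays. They are nonnegative vectors,
so this holds if none has support contained in the support of another.
Suppose that every transversal of a partition $\cP'$ is a transversal of
$\cP$. Two points in different parts of $\cP'$ lie in a common
transversal of $\cP'$, and hence in different parts of $\cP$. So $\cP$
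refines $\cP'$. As both have four parts, they are equal.
\end{proof}

\begin{remark}\label{r:limits}
The two cases of Theorem~\ref{t:main} cannot be merged. The class
$\kappa$ lies in the interior of $\cK$, so $Q+\cK$ is the whole of
$N^1(\MOn)_\R$.

Also, the exception for $n=6$ in the proof is unavoidable. Suppose that
\eqref{e:W} held for all $D$ on $\Mb_{0,6}$, for some effective
combinations $W_I$ of F-curves. An effective divisor of class $H_S$ is
supported on fibers of $\pi_S$, so $H_S\cdot W_I=0$ unless
$|I\cap S|=2$. It follows that each F-curve in $W_I$ has two parts
inside $I$ and two inside $I^c$. For $|I|=3$ this gives
$B_N\cdot W_I=0$. Averaging \eqref{e:W} over the symmetric group, we
find that $B_N$ is a multiple of $\sum_{|I|=2}\delta_I$. This is
impossible, since $B_N\ne0$ has degree $0$ on the F-curves with parts of
sizes $1,1,2,2$, while that sum has degree $-1$ on them.
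\end{remark}

\section{Examples}\label{s:examples}

By Theorem~\ref{t:main}, any linear inequality that holds for the sets
of transversals of all partitions into four parts gives a nef divisor.
In Sections~\ref{ss:sperner} and~\ref{ss:hypermetric} we draw on two
classical sources of such inequalities. In Section~\ref{ss:forget} we
turn to the associated maps.

\subsection{Triangulated three-manifolds}\label{ss:sperner}

Call a collection $\Sigma$ of four-element subsets of $N$ a
\emph{cycle} if every three-element subset of $N$ lies in an even number
of its members. The tetrahedra of any triangulated closed
three-manifold with vertex set $N$ form a cycle, whether or not the
manifold is orientable.

\begin{proposition}\label{p:sperner}
If $\Sigma$ is a cycle and $S_0\in\Sigma$, then
$$\sum_{S\in\Sigma\setminus\{S_0\}}H_S\ -\ H_{S_0}$$
is nef. Thus on any complete curve in $\MOn$, the degree of one
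cross-ratio in $\Sigma$ is at most the sum of the degrees of the others.
\end{proposition}

\begin{proof}
We use the parity argument from Sperner's lemma. Fix a partition
$A,B,C,E$, and count the pairs $T\subset S$, where $S\in\Sigma$ and $T$
consists of one point from each of $A$, $B$, and $C$. The total is even
because $\Sigma$ is a cycle. A transversal $S$ contributes one pair, and
any other $S$ contributes zero or two. So $\Sigma$ contains an even
number of transversals, and $S_0$ is never the only one. The divisor
therefore lies in $V\cap\cF$.
\end{proof}

\subsection{Hypermetric divisors}\label{ss:hypermetric}

Let $n=2r+3$ with $r\ge1$, and write $N=\{0,\infty\}\sqcup T$. Choose
signs $\epsilon_k=\pm1$ for $k\in T$ with $\sum_k\epsilon_k=1$, and set
$$D=-\sum_{\{k,l\}\subseteq T}\epsilon_k\epsilon_l\,H_{\{0,\infty,k,l\}}
\ +\ \binom{2r+1}{2}\sum_{S\not\supseteq\{0,\infty\}}H_S .$$
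The first sum encodes a hypermetric inequality for cuts; see \cite{DL}.

\begin{proposition}\label{p:hypermetric}
The divisor $D$ is nef. It is not a sum of pullbacks of nef divisors
along maps $\pi_U$ with $U\ne N$.
\end{proposition}

\begin{proof}
If $\{0\}$ and $\{\infty\}$ are not both parts of an F-curve, then some
transversal omits $0$ or $\infty$. The second term of $D$ then has degree
at least $\binom{2r+1}2$, and the first has degree at least
$-\binom{2r+1}2$. The remaining F-curves have the form
$F_C=F(\{0\},\{\infty\},C,T\setminus C)$. Put
$s(C)=\sum_{k\in C}\epsilon_k$. For all $C\subseteq T$ we have
$$D\cdot F_C=s(C)(s(C)-1)\ge0 .$$
So $D$ is nef by Theorem~\ref{t:main}.

Suppose that $D=\sum_{i\in N}D_i$, where $D_i$ is the pullback of a nef
class along $\pi_{N\setminus\{i\}}$. Put $g_i(C)=D_i\cdot F_C\ge0$. By
\eqref{e:push} we have $g_0=g_\infty=0$, and for $i\in T$ the value
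$g_i(C)$ is unchanged when $i$ is added to or removed from $C$. Each
$g_i$ vanishes when $s(C)\in\{0,1\}$, because $D\cdot F_C$ does. For a
function $g$ on the subsets of $T$ let
$$\Lambda(g)=\sum_{s(C)\ge2}(-1)^{s(C)}g(C).$$
Adding or removing $i$ changes $s(C)$ by one, so it pairs off the nonzero
terms of $\Lambda(g_i)$ with opposite signs. Thus $\Lambda(g_i)=0$ for
all $i$.

On the other hand, there are $\binom{2r+1}{r+s}$ subsets $C$ with
$s(C)=s$. Hence
$$\Lambda\Big(\sum_ig_i\Big)
=2\sum_{s=2}^{r+1}(-1)^s\binom s2\binom{2r+1}{r+s}
=2\binom{2r-2}{r-1},$$
where the last equality compares coefficients of $x^{r-1}$ in
$(1-x)^{2r+1}(1-x)^{-3}=(1-x)^{2r-2}$. This is nonzero, which is a
contradiction.
\end{proof}

\subsection{Products of forgetful maps}\label{ss:forget}

Let $D=\sum c_SH_S$ be a nonzero cross-ratio divisor. It is pulled back
along the map
$$\phi_D=\prod_{c_S\ne0}\pi_S\colon\MOn\longrightarrow
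\prod_{c_S\ne0}\mathbb P^1 .$$
One might expect negative coefficients to lower the Iitaka dimension of
$D$. For nef divisors this never happens.

\begin{proposition}\label{p:iitaka}
If $D=\sum c_SH_S$ is nonzero, rational, and nef, then its Iitaka
dimension equals $\dim\phi_D(\MOn)$. In particular $D$ is big if and only
if $\phi_D$ is generically finite onto its image.
\end{proposition}

\begin{proof}
Let $D'=\sum_{c_S\ne0}H_S$, which is the pullback along $\phi_D$ of an
ample class. The identity \eqref{e:identity} represents $D$ and $D'$ by
effective divisors. It suffices to show that these have the same
support.

If $D'\cdot Z_I=0$, then $c_S=0$ whenever $|I\cap S|=2$, and so
$D\cdot Z_I=0$. Conversely, suppose that $D\cdot Z_I=0$. As $D$ is nef,
it has degree zero on every term of $Z_I$. Encode $R\subseteq N$ by
$x\in\{\pm1\}^N$ as before. The degree of $D$ on the term indexed by $R$
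is
$$\frac14\sum_{\{a,b\}\subseteq I}\ \sum_{\{c,e\}\subseteq I^c}
c_{\{a,b,c,e\}}\,(1-x_ax_b)(1-x_cx_e).$$
This multilinear polynomial vanishes on $\{\pm1\}^N$, so all its
coefficients are zero. If $|I\cap S|=2$, the coefficient of
$\prod_{i\in S}x_i$ is $c_S/4$. Hence $D'\cdot Z_I=0$.
\end{proof}

\begin{remark}
Bruno and Mella \cite{BM} conjecture that every fibration of $\MOn$
factors through a product of forgetful maps. If a fibration is defined
by a semiample cross-ratio divisor $D$, then it factors through the Stein
factorization of $\phi_D$, and Proposition~\ref{p:iitaka} shows that the
two have the same general fibers.
\end{remark}

\section{Quartic divisors on $\Mb_{g,n}$}\label{s:genus}

In this section the characteristic is different from two, $g\ge1$, and
$(g,n)\neq(1,0)$. We use the reduction theorem of Gibney, Keel, and
Morrison \cite[Theorem 0.3]{GKM}. Let
$f\colon\Mb_{0,g+n}\to\Mb_{g,n}$ attach a one-pointed nodal rational
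curve at each point of a set $G$ of $g$ marked points. Their theorem
says that a divisor $D$ on $\Mb_{g,n}$ is nef if and only if it has
nonnegative degree on all one-dimensional boundary strata and $f^*D$ is
nef. The second condition is empty when $g+n\le3$.

As in \cite{GKM}, we write a divisor class on the moduli stack as
$$D=a\lambda-b_{\mathrm{irr}}\delta_{\mathrm{irr}}
-\sum b_{i,I}\,\delta_{i,I}.$$
Here $\delta_{0,\{k\}}=-\psi_k$, the indices $(i,I)$ and $(g-i,I^c)$ are
identified, and the index $(0,\emptyset)$ is omitted.

\begin{theorem}\label{t:genus}
Suppose that the coefficients $b_{i,I}$ are given by a polynomial of
total degree at most four in $i$ and the indicator vector of $I$. Then
$D$ is nef if and only if it has nonnegative degree on every
one-dimensional boundary stratum of $\Mb_{g,n}$.
\end{theorem}

\begin{proof}
Assume that $D$ has nonnegative degree on these strata and that
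$g+n\ge4$. We must show that $f^*D$ is nef. The map $f$ takes F-curves
to one-dimensional strata, so $f^*D\in\cF$. The degrees of $D$ on these
strata are computed in \cite[\S2]{GKM}, and comparison with
\eqref{e:degree} gives $f^*D=D_h$, where
$$h(J)=-b_{|J\cap G|,\ J\setminus G}$$
for nonempty proper $J$. Since $|J\cap G|$ is a linear function of the
indicator vector of $J$, Lemma~\ref{l:polynomial} gives $f^*D\in Q$. So
$f^*D$ is nef by Theorem~\ref{t:main}.
\end{proof}

No condition is imposed on $a$ or $b_{\mathrm{irr}}$. For example, the
F-conjecture holds on $\Mb_g$, in every genus, for all divisors with
$b_i=c_0+c_1\,i(g-i)+c_2\,i^2(g-i)^2$.

We end by returning to genus zero. Say that a class has \emph{degree at
most $d$} if it satisfies the condition of Lemma~\ref{l:polynomial} with
$d$ in place of four. The proof of that lemma shows that these classes
are spanned by $\kappa$ and the $B_U$ with $|U|\le d$, so only even $d$
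matter. Since $B_N$ occurs in $\kappa$ when $n$ is even, every class on
$\Mb_{0,12}$ has degree at most ten. Pixton's divisor \cite{Pixton}
therefore shows that $\cL$ and $\cF$ differ in degree ten, and two
degrees remain undecided.

\begin{question}\label{q:degree}
Do $\cL$ and $\cF$ contain the same classes of degree at most six, or at
most eight, for every $n$?
\end{question}

A positive answer in degree eight would prove the F-conjecture for
$n\le10$. By Remark~\ref{r:limits}, even degree six cannot be settled by
an identity of the form \eqref{e:W}.

\begin{thebibliography}{GKM02}

\bibitem[Ale26a]{Alexeev0}
V.~Alexeev, \emph{The F-conjecture is false}, arXiv:2612.44920.

\bibitem[Ale26b]{Alexeevp}
V.~Alexeev, \emph{Counterexamples to the F-conjecture in positive
characteristic}, arXiv:2612.44928.

\bibitem[AS08]{AS}
V.~Alexeev and D.~Swinarski, \emph{Nef divisors on $\overline{M}_{0,n}$
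from GIT}, arXiv:0812.0778.

\bibitem[BM11]{BM}
A.~Bruno and M.~Mella, \emph{On some fibrations of
$\overline{M}_{0,n}$}, arXiv:1105.3293.

\bibitem[DL97]{DL}
M.~Deza and M.~Laurent, \emph{Geometry of cuts and metrics}, Algorithms
and Combinatorics, vol.~15, Springer, 1997.

\bibitem[Fak12]{Fakhruddin}
N.~Fakhruddin, \emph{Chern classes of conformal blocks}, Compact moduli
spaces and vector bundles, Contemp. Math., vol.~564, Amer. Math. Soc.,
2012, 145--176.

\bibitem[FG03]{FG}
G.~Farkas and A.~Gibney, \emph{The Mori cones of moduli spaces of pointed
curves of small genus}, Trans. Amer. Math. Soc. \textbf{355} (2003),
1183--1199.

\bibitem[Fed14]{Fedorchuk}
M.~Fedorchuk, \emph{Semiampleness criteria for divisors on
$\overline{M}_{0,n}$}, arXiv:1407.7839.

\bibitem[FM25]{FM}
M.~Fedorchuk and A.~Mellit, \emph{Symmetric and non-symmetric
F-conjectures are equivalent}, arXiv:2507.12434.

\bibitem[GKM02]{GKM}
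A.~Gibney, S.~Keel, and I.~Morrison, \emph{Towards the ample cone of
$\overline{M}_{g,n}$}, J. Amer. Math. Soc. \textbf{15} (2002), 273--294.

\bibitem[GM10]{GM}
A.~Gibney and D.~Maclagan, \emph{Lower and upper bounds for nef cones},
arXiv:1009.0220.

\bibitem[Kee92]{Keel}
S.~Keel, \emph{Intersection theory of moduli space of stable $n$-pointed
curves of genus zero}, Trans. Amer. Math. Soc. \textbf{330} (1992),
545--574.

\bibitem[KM13]{KM}
S.~Keel and J.~McKernan, \emph{Contractible extremal rays on
$\overline{M}_{0,n}$}, Handbook of moduli, Vol.~II, International Press,
2013, 115--130.

\bibitem[KT09]{KT}
S.~Keel and J.~Tevelev, \emph{Equations for $\overline{M}_{0,n}$},
Internat. J. Math. \textbf{20} (2009), 1159--1184.

\bibitem[Lar12]{Larsen}
P.~Larsen, \emph{Fulton's conjecture for $\overline{M}_{0,7}$}, J. Lond.
Math. Soc. (2) \textbf{85} (2012), 1--21.

\bibitem[Pix13]{Pixton}
A.~Pixton, \emph{A nonboundary nef divisor on $\overline{M}_{0,12}$},
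Geom. Topol. \textbf{17} (2013), 1317--1324.

\bibitem[Ric26]{Ricci}
D.~Ricci, \emph{The Mori cone of certain Hassett spaces},
arXiv:2606.22012.

\end{thebibliography}

\end{document}
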